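\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\allowdisplaybreaks[3]

\begin{document}
\title{The phase transition for G\'{a}l-type GCD sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute constants and simultaneously for all $0<\alpha\le 1/2$, the supremum of
\[
\sum_{k,\ell=1}^N\frac{(n_k,n_{\ell})^{2\alpha}}{(n_kn_{\ell})^{\alpha}}
\]
over integers $1\le n_1<\cdots<n_N$. Its behavior changes not at $\alpha=1/2$ but at
\[
\alpha=\frac12-\sqrt{\frac{\log\log\log N}{2\log N\log\log N}}.
\]
To the left of this point we prove a uniform asymptotic formula. Between this point and $1/2$, the supremum varies only by a power of $\log N$, which we compute. For fixed $\alpha<1/2$ we also find two secondary terms, and we solve the square-free problem of Bondarenko, Hilberdink, and Seip with a relative error $O(\exp(-c\sqrt{\log N}))$.
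\end{abstract}

\maketitle

\section{Introduction}

The extremal problem for greatest common divisor (GCD) sums asks for the size of
\[
\Gamma_\alpha(N):=\sup_{|\mathcal M|=N}\frac1N\sum_{m,n\in\mathcal M}\frac{(m,n)^{2\alpha}}{(mn)^{\alpha}},
\]
where $\mathcal M$ runs over sets of positive integers. We write $\log_k$ for the $k$th iterate of the logarithm. G\'al \cite{G} proved that $\Gamma_1(N)\asymp(\log_2N)^2$, and Lewko and Radziwi{\l}{\l} \cite{LR} found the asymptotic constant. The order of $\log\Gamma_\alpha(N)$ was determined by Aistleitner, Berkes, and Seip \cite{ABS} for $1/2<\alpha<1$ and by Bondarenko and Seip \cite{BS1,BS2} for $\alpha=1/2$. De la Bret\`eche and Tenenbaum \cite{BT} sharpened the latter result to
\begin{equation}\label{critical}
\log\Gamma_{1/2}(N)\sim2\eta\log N,\qquad\text{where}\quad \eta:=\sqrt{\frac{2\log_3N}{\log N\log_2N}}.
\end{equation}
For fixed $0<\alpha<1/2$, Bondarenko, Hilberdink, and Seip \cite{BHS} showed that
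\begin{equation}\label{bhs}
N^{1-2\alpha}(\log N)^{2\alpha}\ll_\alpha\Gamma_\alpha(N)\ll_\alpha N^{1-2\alpha}(\log N)^{b(\alpha)}
\end{equation}
for some $b(\alpha)$, and they asked whether the logarithm disappears for square-free numbers. We know of no published improvement of \eqref{bhs}.

The motivation for \cite{BHS} was to understand the phase transition near $\alpha=1/2$. Estimates for fixed $\alpha$, however precise, cannot show how \eqref{bhs} turns into \eqref{critical}. The purpose of this paper is to give a sharp form of \eqref{bhs} in which $\alpha$ may depend on $N$ in any way.

For $0<t<1$ and $0<\rho<1$, we define
\begin{equation}\label{kappa}
\kappa(t,\rho):=\sup_\mu\sum_{i,j\in\mathbb Z}t^{|i-j|}(\mu_i\mu_j)^{(1+\rho)/2},
\end{equation}
the supremum being over finitely supported probability vectors $\mu$. We set
\[
\eps:=1-2\alpha,\qquad\tau:=\frac{\eps}{\eta},\qquad Z(\rho):=\prod_p\kappa(p^{-\alpha},\rho).
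\]
By Lemma~\ref{local} below, the product converges precisely when $\rho>\eps$.

\begin{theorem}\label{main}
For all $0<\alpha\le1/2$ and $N\ge N_0$, we have
\begin{equation}\label{goal}
\Gamma_\alpha(N)\asymp\inf_{\eps<\rho<1}(\rho-\eps)^{2\alpha}N^\rho Z(\rho),
\end{equation}
where $N_0$ and the implied constants are absolute.
\end{theorem}

The next two theorems locate the transition at $\tau=1$ and describe the two phases. Let
\[
C_\alpha:=\frac1{(1-\alpha)^2}\prod_p\Big(1-\frac1p\Big)^{4\alpha}\kappa(p^{-\alpha},1-2\alpha).
\]

\begin{theorem}\label{left}
Fix $\delta>0$. As $N\to\infty$, uniformly for all $\alpha>0$ with $\tau\ge1+\delta$,
\begin{equation}\label{asym}
\Gamma_\alpha(N)\sim C_\alpha N^{1-2\alpha}\big((1-\tau^{-2})\log N\big)^{2\alpha}.
\end{equation}
\end{theorem}

\begin{theorem}\label{right}
Fix $\delta>0$. As $N\to\infty$, uniformly for $0\le\tau\le1-\delta$,
\[
\Gamma_\alpha(N)=\Gamma_{1/2}(N)(\log N)^{\tau+o(1)}.
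\]
\end{theorem}

For fixed $\tau>0$, Lemma~\ref{products} gives $\log(C_\alpha N^{1-2\alpha})\sim(\tau+1/\tau)\eta\log N$. Hence $\log\Gamma_\alpha(N)/(\eta\log N)$ tends to $\tau+1/\tau$ if $\tau>1$ and to $2$ if $\tau<1$. In particular, the threshold $1$ is best possible in both theorems. When $\tau\le1+o(1)$, we determine the order of magnitude of $\Gamma_\alpha(N)$ but do not obtain an asymptotic formula.

For fixed $\alpha$, the method goes beyond the leading term. Let $\Gamma^*_\alpha(N)$ be the analogue of $\Gamma_\alpha(N)$ for sets of square-free numbers. Define $\kappa^*$ by \eqref{kappa} with $\mu$ supported on $\{0,1\}$, and put
\[
C^*_\alpha:=\frac1{(1-\alpha)^2}\prod_p\Big(1-\frac1p\Big)^{2\alpha}\kappa^*(p^{-\alpha},1-2\alpha).
\]

\begin{theorem}\label{fixed}
Fix $0<\alpha<1/2$. With the constant $B_\alpha$ given by \eqref{B} and some $c=c(\alpha)>0$, we have
\begin{align}
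\Gamma_\alpha(N)&=C_\alpha N^{1-2\alpha}\big(\log N-\log_2N+B_\alpha+o(1)\big)^{2\alpha},\label{second}\\
\Gamma^*_\alpha(N)&=C^*_\alpha N^{1-2\alpha}\big(1+O(e^{-c\sqrt{\log N}})\big).\label{sqfree}
\end{align}
\end{theorem}

Several ingredients come from earlier work. Lemma~\ref{tensor} is the tensorization argument of Bonami \cite{Bo} and Beckner \cite{Be}, and Lemma~\ref{compress} is a two-sided form of G\'al's division algorithm. Our examples resemble that of \cite{BHS} in being unions of dilated initial segments. In Section~\ref{above} we use the complete sets of \cite{BS1}, weights related to those used there, and the grouping of numbers by their prime divisors from \cite{BS1,BHS}. Hauke-Treuer and Munsch \cite{HM} have also applied complete sets to GCD sums of rough numbers, at $\alpha=1/2$.

Section~\ref{aux} contains the tools common to all the proofs. Theorem~\ref{left}, which accounts for Theorem~\ref{main} away from the transition, is proved in Section~\ref{leftsec}. The two bounds in Theorem~\ref{main} are established in Sections~\ref{above} and~\ref{below}, and Theorems~\ref{right} and~\ref{fixed} in the last two sections.

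\section{Auxiliary results}\label{aux}

Throughout, $N$ is large, and we write
\[
L:=\log N,\qquad\theta:=\rho-\eps,\qquad w:=\frac{2\alpha}{1-\rho}=1+\frac{\theta}{1-\rho},
\]
\[
Z_y(\rho):=\prod_{p\le y}\kappa(p^{-\alpha},\rho),\qquad P_y:=\prod_{p\le y}\Big(1-\frac1p\Big),\qquad\sigma:=\frac1{\log y}.
\]
A positive rational is called $y$-smooth if all the primes occurring in it are at most $y$, and $y$-rough if they all exceed $y$. The height of a reduced fraction is $H(a/b):=ab$. For a finitely supported real function $f$ on the positive rationals, we set
\[
Q(f):=\sum_{x,x'}f(x)f(x')H(x/x')^{-\alpha},
\]
and $Q(A):=Q(1_A)$ for a set $A$. Since $H(m/n)=mn/(m,n)^2$ and $Q$ is invariant under dilation, $N\Gamma_\alpha(N)$ is the supremum of $Q(A)$ over sets of at most $N$ positive rationals. The numbers $t^{|j|}$ are the Fourier coefficients of a Poisson kernel, so $Q$ is positive definite (cf.\ \cite{ABS}) and $\sqrt Q$ is a norm.

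\begin{lemma}\label{tensor}
{\rm(a)} If $\mu\ge0$ is finitely supported on rationals composed of primes from a finite set $S$, then
\[
Q(\mu^{(1+\rho)/2})\le\Big(\sum_x\mu(x)\Big)^{1+\rho}\prod_{p\in S}\kappa(p^{-\alpha},\rho).
\]
{\rm(b)} If $Q(B)\le D|B|^{1+\rho}$ for every set $B$ of at most $N$ $z$-rough rationals, then $\Gamma_\alpha(N)\le DN^\rho Z_z(\rho)$.
\end{lemma}

\begin{proof}
Split the primes into two classes, factor $x=uv$ accordingly, and put $f_u(v):=f(uv)$. The Cauchy--Schwarz inequality for $Q$ gives
\[
Q(f)\le\sum_{u,u'}H(u/u')^{-\alpha}\sqrt{Q(f_u)Q(f_{u'})}.
\]
Letting $u$ run over the powers of one prime, we get (a) by induction on $|S|$. Letting $u$ be the $z$-smooth part, we get (b) from (a).
\end{proof}

\begin{lemma}\label{compress}
A set $A$ of at most $N$ rationals can be replaced by a set of the same size, involving no new primes, such that $Q(A)$ does not decrease and at most $2L$ primes occur in each element.
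\end{lemma}

\begin{proof}
By the rearrangement inequality \cite[Theorem 371]{HLP}, the sum $\sum_{i\in I,j\in J}t^{|i-j|}$ does not decrease when $I$ and $J$ are replaced by the initial segments of $0,1,-1,2,-2,\dots$ of the same sizes. For a prime $p$, make this replacement in all the sets $\{j:p^jv\in A\}$, where $p$ does not occur in $v$. Repeat with the various primes until nothing changes. The process stops because each change lowers the sum of the positions of all exponents in the above list. The final set is closed under replacing any exponent by $0$, so an element involving $k$ primes forces $2^k\le N$.
\end{proof}

We have $1\le\kappa(t,\rho)\le(1+t)/(1-t)$, the upper bound being the $\ell^2$ operator norm of the matrix $(t^{|i-j|})$. Moreover, $\kappa$ increases with $t$ and decreases with $\rho$, and by H\"older's inequality $\log\kappa$ is convex in $(\log t,\rho)$.

\begin{lemma}\label{local}
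Put $s:=2/(1-\rho)$ and $a:=(2t^s/(1-t^s))^{1/s}$.
\begin{itemize}
\item[(i)] We have $\kappa(t,\rho)\ge(1+a^s)^{1-\rho}$.
\item[(ii)] If $t\le\rho/20$, then $\kappa(t,\rho)\le1+(1-\rho)a^s\big(1-(8t/\rho)^{2\rho}\big)^{1-s}$.
\item[(iii)] If $\rho\le1/4$ and $e^{-2/\rho}\le t\le\rho/20$, then, with $\lambda:=\log(\rho/t)$,
\[
\log\kappa(t,\rho)=\frac{2t^2}{e^{2\rho\lambda}-1}\Big(1+O\Big(\frac{\log\lambda}{\lambda}+\rho\log\frac1\rho\Big)\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $r:=2/(1+\rho)$ be the exponent conjugate to $s$, and put $q(f):=\sum t^{|i-j|}f_if_j$. Then $\kappa=\sup_{f\ge0}q(f)/\|f\|_r^2$. Since $q(f)\ge(\sum t^{|j|}f_j)^2$, we get (i) by duality.

To prove (ii), we translate and normalize so that $f_0=\max f=1$, and we put $m:=\sum_{j\ne0}f_j^r$. We may assume that $q(f)\ge\|f\|_r^2=(1+m)^{1+\rho}$. With $\beta:=(1+t)/(1-t)\le1+\rho$, we have $q(f)\le\beta(1+m)$. Hence $(1+m)^\rho\le\beta$, which implies $m\le e^{-2}$ and $1-m^\rho\ge\rho/2$. By H\"older's inequality, $q(f)\le1+2am^{1/r}+\beta m^{1+\rho}$, so that
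\begin{equation}\label{young}
0\le q(f)-\|f\|_r^2\le2am^{1/r}-(1+\rho)m(1-m^\rho).
\end{equation}
As $a\le2t$, it follows that $m\le(4a/\rho)^s\le(8t/\rho)^2$. We may therefore replace $1-m^\rho$ in \eqref{young} by $g:=1-(8t/\rho)^{2\rho}$. Young's inequality $2am^{1/r}\le(1-\rho)a^sg^{1-s}+(1+\rho)gm$ now gives (ii).

For (iii), put $g_0:=1-e^{-2\rho\lambda}\asymp\rho\lambda$. Then $g_0/g=1+O(1/\lambda)$ and
\[
t^sg_0^{1-s}=\frac{t^2}{e^{2\rho\lambda}-1}\Big(1+O\Big(\rho\log\frac1\rho\Big)\Big).
\]
Thus (ii) gives the upper bound, and also $\kappa-1\ll\rho$. For the lower bound we may assume that $\lambda$ is large. Take $f_0=1$ and $f_{\pm1}=x^{1/r}$ with $x:=(t/g_0)^s$, and let $f$ vanish elsewhere. Then $tx^{1/r}=g_0x$ and $\log(1/x)=2\lambda+O(\log\lambda)$, whence
\[
q(f)-\|f\|_r^2\ge4g_0x-2x(1-x^\rho)-O(\rho x)=2g_0x\Big(1+O\Big(\frac{\log\lambda}\lambda\Big)\Big).
\]
Since $g_0x=t^sg_0^{1-s}$ and $\|f\|_r^2=1+O(e^{-\lambda})$, this proves (iii).
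\end{proof}

Combining (iii) with the trivial bound, we get, for $\rho\le1/4$ and $e^{-2/\rho}\le t\le9/10$,
\begin{equation}\label{crude}
\kappa(t,\rho)-1\ll\min\Big(t,\frac{t^2}{\rho\log(2+\rho/t)}\Big).
\end{equation}

\begin{lemma}\label{products}
{\rm(a)} Put $\ell(\rho):=\log_2(1/\rho)/\log(1/\rho)$. As $\rho\to0$, uniformly for $0\le\eps\le2\rho$ and $y\ge\rho^{-3}$,
\[
\log Z_y(\rho)=(1+o(1))\frac{\ell(\rho)}\rho+O\Big(\sum_{p\le y}p^{-w}\Big).
\]
{\rm(b)} Fix $\alpha_0>0$, let $\alpha\ge\alpha_0$, and let $y$ be large. If $|\theta|\le3\sigma$ and $\rho\ge\sigma/2$, then
\begin{equation}\label{tailp}
\log\kappa(p^{-\alpha},\rho)=2(1-\rho)p^{-w}\big(1+O(p^{-\alpha\rho})\big)\qquad(p>y),
\end{equation}
and, if also $\theta>0$,
\begin{equation}\label{tail}
Z(\rho)\asymp(\theta\log y)^{-4\alpha}Z_y(\rho).
\end{equation}
The lower bound in \eqref{tail} holds for all $\eps<\rho<1$.
\end{lemma}

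\begin{proof}
(a) For $p\le e^{1/\rho}$ we have $p^{-\alpha}\asymp p^{-1/2}$. By \eqref{crude}, the primes $p\le\rho^{-2}\log_2(1/\rho)$ and $\rho^{-3}<p\le e^{1/\rho}$ contribute $o(\ell(\rho)/\rho)$. By Lemma~\ref{local}(ii), each $p>e^{1/\rho}$ contributes $O(p^{-w})$. For the remaining primes, Lemma~\ref{local}(iii) gives $\log\kappa(p^{-\alpha},\rho)\sim2/(\rho p\log(\rho^2p))$. By the prime number theorem, their contribution is asymptotic to
\[
\frac2\rho\int_{\log_3(1/\rho)}^{\log(1/\rho)}\frac{dv}{v(v+2\log(1/\rho))}\sim\frac{\ell(\rho)}\rho.
\]

(b) If $t=p^{-\alpha}$ and $p>y$, then $t\le\rho/20$, $t^s=p^{-w}$, and $(8t/\rho)^{2\rho}\le t^\rho\le e^{-\alpha/2}$. As $s$ is bounded, Lemma~\ref{local}(i) and (ii) yield \eqref{tailp}. We sum this using $\sum_{p>y}p^{-1-\alpha\rho}\ll y^{-\alpha\rho}$, the identity $2(1-\rho)=4\alpha-2\theta$, and
\begin{equation}\label{primes}
\sum_{p>y}p^{-w}=\log\frac1{\theta\log y}+O(1)\qquad(0<\theta\le3\sigma).
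\end{equation}
This gives \eqref{tail}. The lower bound needs only Lemma~\ref{local}(i) when $\theta\le3\sigma$, and it is trivial otherwise.
\end{proof}

Taking $\rho=\eps$ in \eqref{tailp}, we see that the product defining $C_\alpha$ converges and that
\begin{equation}\label{Calpha}
C_\alpha=(1-\alpha)^{-2}P_y^{4\alpha}Z_y(\eps)\exp\big(O(y^{-\alpha\eps})\big)\qquad(\eps\ge\sigma).
\end{equation}

Now let $v_1,v_2,\dots$ be the $y$-rough rationals in order of nondecreasing height, and put $V(n):=\sum_{j\le n}H(v_j)^{-\alpha}$ for real $n\ge0$. If $\mu$ is a finitely supported probability on the $y$-smooth rationals and $\U$ is any set of such rationals, then $A:=\{uv_j:u\in\U,\ j\le N\mu(u)\}$ satisfies
\begin{equation}\label{example}
|A|\le N\mu(\U),\qquad Q(A)\ge Q\big(1_{\U}V(N\mu)\big),
\end{equation}
because $H(v/v')\le H(v)H(v')$. The number of all rationals of height at most $X$ is $\asymp X\log2X$, so $V(n)\ll Ln^{1-\alpha}$ for $n\le N$. We need more precise information as well.

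\begin{lemma}\label{count}
Put $\gamma_y:=\gamma+\sum_{p\le y}(\log p)/(p-1)$, where $\gamma$ is Euler's constant. For large $y$ and $X\ge y^2$, the number of $y$-rough rationals of height at most $X$ is
\begin{equation}\label{R}
P_y^2X\Big(\log X+2\gamma_y-1+O\big((X^{-\sigma/4}+y^{-1/2})\log X\big)\Big).
\end{equation}
If $y\to\infty$ and $\log n/\log y\to\infty$, then, uniformly in $\alpha$,
\begin{equation}\label{V}
V(n)\sim\frac{n^{1-\alpha}}{1-\alpha}(P_y^2\log n)^\alpha.
\end{equation}
\end{lemma}

\begin{proof}
By the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, the number of $y$-rough integers up to $x\ge y$ is
\begin{equation}\label{sieve}
P_yx\big(1+O(x^{-\sigma/2})\big).
\end{equation}
By partial summation, their reciprocals sum to $P_y(\log x+\gamma_y)+O(x^{-\sigma/2})$; the constant is read off from the Laurent expansion of $\zeta(s)\prod_{p\le y}(1-p^{-s})$ at $s=1$. The hyperbola method now gives \eqref{R} for the number of pairs of $y$-rough integers with product at most $X$. Only $O(X\log X/y)$ of these pairs have a common factor, so \eqref{R} follows. Since $\gamma_y\ll\log y$, we deduce that $H(v_j)\sim j/(P_y^2\log j)$ for $j\ge n^{1/3}$. The smaller $j$ are negligible, and we get \eqref{V}.
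\end{proof}

\section{Proof of Theorem~\ref{left}}\label{leftsec}

We assume at first that $\alpha\ge\alpha_0$ for a fixed $\alpha_0>0$, on which the constants may depend. The following lemma converts estimates for $V$ into estimates for $\Gamma_\alpha$.

\begin{lemma}\label{transfer}
Suppose that $\tau\ge1$, $L^{30/\eps}\le y\le N$, $0\le\theta\le\sigma$, $1\le N_1\le N$, and $0<DN^\theta\le L^2$. Put
\[
R^2:=L^5N^\eps\big(y^{-\eps/2}Z_y(\eps)+(N_1/N)^\sigma Z_y(\eps-\sigma)\big).
\]
If $V(n)^2\le Dn^{1+\eps+\theta}$ for all real $n\in[N_1,N]$, then
\[
\sqrt{\Gamma_\alpha(N)}\le\sqrt{DN^{\eps+\theta}Z_y(\eps+\theta)}+O(R).
\]
The same statement holds with the last two inequalities reversed.
\end{lemma}

\begin{proof}
Let $A$ be a set of $N$ rationals as in Lemma~\ref{compress}, and let $A_p$ consist of its elements in which $p$ occurs. Order the primes by decreasing $|A_p|$. Then the $i$th prime has $|A_p|\le2NL/i$. Let $S$ consist of the first $\lceil\sqrt y\,\rceil$ primes in this order together with all $p\le y$. Factor each element of $A$ as $uv$, where $u$ is the part composed of primes in $S$, and let $n_u$ be the number of elements with a given $u$. We have $H(v/v')=H(v)H(v')$ unless some prime occurs in both $v$ and $v'$. Therefore
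\[
Q(A)\le Q\big(u\mapsto V(n_u)\big)+\sum_{p\notin S}Q(A_p).
\]
Lemma~\ref{tensor}(a) and \eqref{tail}, with $\rho=\eps+1/L$, give $Q(A_p)\ll L^2Z_y(\eps)|A_p|^{1+\eps}$. Since $1/\eps\le L$, the last sum is
\[
\ll L^2Z_y(\eps)\sum_{i>\sqrt y}(2NL/i)^{1+\eps}\ll NR^2.
\]
In the first term we use the bound
\[
V(n)\le\sqrt D\,n^{(1+\eps+\theta)/2}+O\big(LN_1^{\sigma/2}n^{(1+\eps-\sigma)/2}\big)\qquad(0\le n\le N),
\]
the triangle inequality for $\sqrt Q$, and Lemma~\ref{tensor}(a). By \eqref{tailp}, the primes $p>y$ in $S$ contribute a factor $1+O(y^{-1/2})$, whose effect is absorbed in $O(R)$. This proves the upper bound.

For the lower bound, choose a product probability $\mu$ on the $y$-smooth rationals such that, for $f:=\mu^{(1+\eps+\theta)/2}$, the value $Q(f)$ is arbitrarily close to $Z_y(\eps+\theta)$. Let $\U:=\{u:N\mu(u)\ge N_1\}$. Outside $\U$ we have $f\le(N_1/N)^{\sigma/2}\mu^{(1+\eps-\sigma)/2}$, so Lemma~\ref{tensor}(a) gives
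\[
\sqrt{Q(1_\U f)}\ge\sqrt{Q(f)}-\sqrt{(N_1/N)^\sigma Z_y(\eps-\sigma)}.
\]
It remains to note that $\Gamma_\alpha(N)\ge DN^{\eps+\theta}Q(1_\U f)$ by \eqref{example}.
\end{proof}

The factor $1-\tau^{-2}$ in \eqref{asym} comes from the slope of $\log Z_y$.

\begin{lemma}\label{slope}
Let $\tau\ge1$ and $y=L^{30/\eps}$. Uniformly for $|\theta|\le\sigma$,
\[
Z_y(\eps+\theta)=Z_y(\eps)\exp\big(-(\tau^{-2}+o(1))\theta L\big).
\]
\end{lemma}

\begin{proof}
Suppose first that $\eps\le L^{-1/4}$. If $\rho=(1+h)\eps$ with $|h|\le1/300$, then $\sum_{p\le y}p^{-w}\ll L^{1/5}\log L$. Lemma~\ref{products}(a) thus gives $\log Z_y(\rho)\sim\ell(\eps)/((1+h)\eps)$. Since $\log Z_y$ is convex and $\sigma=o(\eps)$, its one-sided derivatives on $[\eps-\sigma,\eps+\sigma]$ are $-(1+o(1))\ell(\eps)/\eps^2$. Now $\ell(\eps)\ll\eta^2L$, and $\ell(\eps)\sim\eta^2L$ when $\tau$ is bounded. Hence $\ell(\eps)/\eps^2=(\tau^{-2}+o(1))L$.

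If $\eps>L^{-1/4}$, then $\tau\to\infty$ and $\log Z_y(\eps-2\sigma)\ll L^{1/4}$. The latter bound follows from Lemma~\ref{products}(a) when $\eps$ is below a small constant, and from Lemma~\ref{local}(ii) otherwise. As $\log Z_y$ is nonnegative, decreasing, and convex, the derivatives in question are $O(L^{1/4}/\sigma)=o(L)$.
\end{proof}

Now let $\tau\ge1+\delta$, and put
\[
y:=L^{30/\eps},\qquad L':=(1-\tau^{-2})L,\qquad N_1:=e^{(1-\delta')L'},
\]
where $\delta'>0$ is small and fixed. Then $\sigma L\ge L^{1/3}$, and Lemma~\ref{slope} gives
\[
(N_1/N)^\sigma Z_y(\eps-\sigma)=Z_y(\eps)e^{-(\delta'+o(1))\sigma L'}.
\]
Hence $R^2\ll L^{-10}N^\eps Z_y(\eps)$, which is negligible because $P_y^2L'\gg1/L$. By \eqref{V} and the inequality $\log n\le(L'/e)n^{1/L'}$, the upper bound of Lemma~\ref{transfer} applies with
\[
\theta=2\alpha/L',\qquad D\sim(1-\alpha)^{-2}(P_y^2L'/e)^{2\alpha}.
\]
Here $N^\theta Z_y(\eps+\theta)\sim e^{2\alpha}Z_y(\eps)$ by Lemma~\ref{slope}. The lower bound applies with
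\[
\theta=0,\qquad D\sim(1-\alpha)^{-2}\big((1-\delta')P_y^2L'\big)^{2\alpha}.
\]
Using \eqref{Calpha} and letting $\delta'\to0$, we obtain \eqref{asym} uniformly for $\alpha\ge\alpha_0$.

It remains to treat small $\alpha$. For $\alpha\le1/4$, H\"older's inequality gives $\Gamma_\alpha(N)/N\le(\Gamma_{1/4}(N)/N)^{4\alpha}$. On the other hand, there are $N$ rationals of height $O(N/L)$. Hence
\begin{equation}\label{smalla}
\Gamma_\alpha(N)=e^{O(\alpha)}N^\eps L^{2\alpha}\qquad(0<\alpha\le1/4),
\end{equation}
with an absolute implied constant. Similarly, Lemma~\ref{local}(i) and H\"older's inequality show that, for $\rho=\eps+2\alpha x$ with $0\le x<1$,
\begin{equation}\label{smallk}
\Big(\frac{1+p^{-w}}{1-p^{-w}}\Big)^{2\alpha(1-x)}\le\kappa(p^{-\alpha},\rho)\le\kappa\Big(p^{-1/4},\frac{1+x}2\Big)^{4\alpha},\qquad w=\frac1{1-x}.
\end{equation}
Taking $x=0$, we find that $C_\alpha=e^{O(\alpha)}$. The ratio of the two sides of \eqref{asym} is therefore $e^{O(\alpha_0)}$ for $\alpha\le\alpha_0$. Since $\alpha_0$ is arbitrary, the theorem follows.

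\section{Proof of the bound from above in Theorem~\ref{main}}\label{above}

Let $\Phi$ denote the right-hand side of \eqref{goal}. We first check both bounds when $\tau\ge2$.

If $\alpha\le1/4$, then \eqref{smallk} gives $Z(\eps+2\alpha x)\gg x^{-4\alpha}$. For $x=1/L$, it gives the reverse bound too, by \eqref{tail} with $\alpha=1/4$ and $y$ a large constant. Thus
\[
\Phi\asymp N^\eps\min_{0<x<1}(N^x/x)^{2\alpha}\asymp N^\eps L^{2\alpha},
\]
and \eqref{goal} follows from \eqref{smalla}.

For $\alpha\ge1/4$, we put
\[
\Psi(\rho):=(\theta\log^2y)^{-2\alpha}N^\rho Z_y(\rho),\qquad
y:=\begin{cases}L^{30/\eps},&\tau\ge2,\\ e^{1/\eta},&\tau<2.\end{cases}
\]
By Lemma~\ref{products}(b), we have $\Phi\gg\inf\Psi$, and $\Phi\ll\Psi(\rho)$ whenever $0<\theta\le3\sigma$ and $\rho\ge\sigma/2$. If $\tau\ge2$, then Lemma~\ref{slope} and convexity give $Z_y(\rho)\ge Z_y(\eps)e^{-\theta L/2}$ for all $\rho>\eps$. Therefore
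\[
\Phi\asymp\Psi(\eps+1/L)\asymp C_\alpha N^\eps L^{2\alpha},
\]
and \eqref{goal} follows from Theorem~\ref{left}.

From now until the end of Section~\ref{rightsec}, we assume that $0\le\tau<2$ and $y=e^{1/\eta}$. By Lemma~\ref{products}(a),
\[
\log\big(N^\rho Z_y(\rho)\big)=\Big(\frac\rho\eta+\frac\eta\rho+o(1)\Big)\eta L\qquad(\eta/2\le\rho\le3\eta,\ \rho>\eps).
\]
For bounded $b\ge1/2$, the function $\theta^{-b}N^\rho Z_y(\rho)$ is log-convex in $\rho$ and decreases when $\theta\le b/L$. For larger $\theta$ we have $\theta^{-b}=e^{o(\eta L)}$. Its minimum is thus attained at a point with
\begin{equation}\label{saddle}
\rho\sim\max(1,\tau)\eta,\qquad\theta\ge b/L.
\end{equation}
We call $\rho$ \emph{admissible} if $\eta/2\le\rho\le3\eta$ and $\theta\ge1/(2L)$. Taking $b=2\alpha$, we see that $\Psi$ attains its minimum at an admissible point and that $\Phi\asymp\min\Psi$. For admissible $\rho$ we have
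\begin{equation}\label{Psi}
\Psi(\rho)\asymp\eta^2\theta^{-1}N^\rho Z_y(\rho).
\end{equation}
In view of Lemma~\ref{tensor}(b), the bound from above is now a consequence of the next lemma. It improves on Lemma~\ref{tensor}(a) by a factor $\theta$, using that $Q$ is evaluated at an indicator function.

\begin{lemma}\label{flat}
Let $\rho$ be admissible and $z:=\exp(\eta^{-3/4})$. Every set $B$ of at most $N$ $z$-rough rationals satisfies
\[
Q(B)\ll D|B|^{1+\rho},\qquad\text{where}\quad D:=\frac{\eta^2}\theta\cdot\frac{Z_y(\rho)}{Z_z(\rho)}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to complete families.} Number the pairs $(p,\pm)$ with $p>z$ as $i=1,2,\dots$ in order of increasing $p$. Let $p_i$ be the corresponding prime and $t_i:=p_i^{-\alpha}$. For finite sets $F,F'$ of indices and a family $\F$ of such sets, put
\[
T(F,F'):=\prod_{i\in F\triangle F'}t_i,\qquad T(\F):=\sum_{F,F'\in\F}T(F,F').
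\]
We may assume that $B$ is as in Lemma~\ref{compress}. Let $F(x)$ record the primes occurring in $x$ and the signs of their exponents, and let $b_F$ be the number of $x\in B$ with $F(x)=F$. Summing a geometric series for each prime, we find that
\[
\sum_{x'\in B:\,F(x')=F'}H(x/x')^{-\alpha}\le T(F(x),F')\prod_{i\in F'}\frac{1+t_i}{1-t_i}\le2T(F(x),F')
\]
whenever $b_{F'}>0$, since then $|F'|\le2L$. By symmetry,
\[
Q(B)\le2\sum_{F,F'}T(F,F')\min(b_F,b_{F'})=2\sum_{k\ge1}T\big(\{F:b_F\ge k\}\big).
\]
The sizes of these families add up to $|B|$. It therefore suffices to prove that $T(\F)\ll Dn^{1+\rho}$ for every family $\F$ of $n\le N$ sets.

By \cite[Lemmas 1 and 2]{BS1}, the maximum of $T(\F)$ for given $n$ is attained by a \emph{complete} family, that is, one closed under deleting an index and under replacing an index by a smaller absent one. (Ties among the $t_i$ are covered by continuity, as there are finitely many complete families of size $n$.) So let $\F$ be complete. It involves only indices $i\le N$, and we discard all others; thus $\log p_i\le2L$. Each $F\in\F$ has $|F|\le M:=\lceil2L\rceil$. For every $k$, we may delete the $k$th element $i$ of $F$ or replace it by any index $i'\le i$ with $i'\equiv k\pmod M$. Different choices give different members of $\F$, so
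\begin{equation}\label{complete}
\prod_{i\in F}\max(1,i/M)\le n.
\end{equation}

\emph{Step 2: choice of weights.} Define
\[
q_i:=\Big(1+\frac1M\Big)\max(1,i/M)^\rho,\qquad d_i:=\frac{t_i}{q_i-1},\qquad\Pi(U):=\prod_{\log p_i\le U}(1+t_id_i).
\]
By \eqref{complete}, $\prod_{i\in F}q_i\le en^\rho$ for $F\in\F$. We claim that, with $U_0:=\log2z$ and some $c>0$,
\begin{equation}\label{Pi}
\Pi(U)\ll\frac{Z_y(\rho)}{Z_z(\rho)}\times
\begin{cases}e^{-c/(\eta U)},&U_0\le U\le1/\eta,\\ \eta^2\min(U,1/\theta)^2,&U\ge1/\eta.\end{cases}
\end{equation}
To see this, put $g(p):=2p^{\eps-1}/(p^\rho-1)$. We have $\sum_{p>z}g(p)\ll\eta^{-1/4}$, and $p^\rho/(p^\rho-1)\ll\eta^{-1/4}$ for $p>z$. If $z<p\le y$, then $e^{2\rho\lambda}=p^\rho(1+O(\eta\log L))$ in Lemma~\ref{local}(iii). If $p_i>2z$, then $i\asymp p_i/\log p_i$, and hence $q_i=p_i^\rho(1+O(\eta\log L))$. In these respective ranges we get
\[
\log\kappa(p^{-\alpha},\rho)=g(p)\big(1+O(\eta^{2/3})\big),\qquad2t_id_i=g(p_i)\big(1+O(\eta^{2/3})\big).
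\]
Treating the indices $i\le\sqrt z$ separately, we also find that
\[
\sum_{p_i\le2z}t_id_i\ll\frac M{\sqrt z}+\frac1{\rho\log^2z}\ll1.
\]
Consequently,
\[
\log\frac{Z_y(\rho)}{Z_z(\rho)}=\sum_{z<p\le y}g(p)+O(1),\qquad\log\Pi(U)\le\sum_{z<p\le e^U}g(p)+O(1).
\]
For $p\le y$ we have $g(p)\gg1/(\eta p\log p)$, which gives the first case of \eqref{Pi}. For $p>y$ we have $g(p)=2p^{-1-\theta}(1+O(p^{-\rho}))$, which gives the second, by Mertens's theorem and the estimate in \eqref{primes}.

\emph{Step 3: summation over the largest new index.} Write $d(F):=\prod_{i\in F}d_i$. By symmetry,
\[
T(\F)\le2\sum_{F\in\F}\Sigma(F),\qquad\Sigma(F):=\sum_{F':\,d(F')\ge d(F)}T(F,F'),
\]
where $F'$ runs over all sets of indices. Fix $F\in\F$, and put $W(E):=T(F,E)d(E)/d(F)$. Let $\mathcal G(U)$ consist of the sets $E$ with $\log p_i\le U$ for all $i\in E\setminus F$. Then
\begin{equation}\label{W}
\sum_{E\in\mathcal G(U)}W(E)\le\Pi(U)\prod_{i\in F}\Big(1+\frac{t_i}{d_i}\Big)\le en^\rho\Pi(U).
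\end{equation}
The sets $F'\in\mathcal G(U_0)$ thus contribute at most $en^\rho\Pi(U_0)$ to $\Sigma(F)$. Every other $F'$ has the form $E\cup\{i\}$ with $i\notin E\cup F$, where $E\in\mathcal G(2U)$ and $U<\log p_i\le2U$ for some $U=2^kU_0$, $k\ge0$. Then $T(F,F')=T(F,E)t_i$, and the condition on $F'$ reads $d_i\ge d(F)/d(E)$.

Fix $U$ and $E$, and suppose that $j$ is the largest index $i$ satisfying these conditions. The sum of $t_i$ over all such $i$ is $O(p_j^{1-\alpha}/U)$, while $T(F,E)\le W(E)d_j$. The contribution to $\Sigma(F)$ is therefore
\[
\ll W(E)\frac{d_jp_j^{1-\alpha}}U\ll\frac{W(E)}U\cdot\frac{p_j^\eps}{p_j^\rho-1}\ll\frac{W(E)}U\Big(1+\frac1{\eta U}\Big).
\]
Using \eqref{W} and \eqref{Pi}, we conclude that
\[
n^{-\rho}\Sigma(F)\ll\Pi(U_0)+\sum_{U=2^kU_0}\frac{\Pi(2U)}U\Big(1+\frac1{\eta U}\Big)\ll\Big(\eta+\frac{\eta^2}\theta\Big)\frac{Z_y(\rho)}{Z_z(\rho)}.
\]
Since $\theta\le3\eta$, this is $O(D)$, as required.
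\end{proof}

\section{Proof of the bound from below in Theorem~\ref{main}}\label{below}

We must show that $\Gamma_\alpha(N)\gg\Psi(\rho)$ for some admissible $\rho$. We will use \eqref{example} with a nearly extremal product measure $\mu$ and a set $\U$ on which $\log\mu$ varies by only $O(1/\eta)$.

Let $m:=\lceil y^2\rceil$, and let $\widetilde\kappa_p(\rho)$ be the maximum in \eqref{kappa}, for $t=p^{-\alpha}$, over probability vectors supported on $\{1,\dots,m\}$. Cut $\mathbb Z$ into blocks of length $m$ with a random offset. Pairs in different blocks contribute on average at most $m^{-1}\sum_j|j|t^{|j|}\ll1/m$ to the sum in \eqref{kappa}, and the other pairs contribute at most $\widetilde\kappa_p(\rho)$. Hence
\[
\widetilde Z(\rho):=\prod_{p\le y}\widetilde\kappa_p(\rho)\asymp Z_y(\rho).
\]
Let $b$ be a large constant, to be chosen later, and let $\rho$ minimize $\theta^{-b}N^\rho\widetilde Z(\rho)$. As $\widetilde Z$ is decreasing and log-convex, \eqref{saddle} holds again, and so $\rho$ is admissible.

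A maximizer $\mu_p$ for $\widetilde\kappa_p(\rho)$ has positive entries, since $(1+\rho)/2<1$. By Lagrange's rule,
\begin{equation}\label{lagrange}
\sum_jt^{|i-j|}\mu_p(j)^{(1+\rho)/2}=\widetilde\kappa_p(\rho)\mu_p(i)^{(1-\rho)/2}\qquad(1\le i\le m).
\end{equation}
It follows that
\[
\PP(X_p=i,\ X'_p=j):=\frac{t^{|i-j|}(\mu_p(i)\mu_p(j))^{(1+\rho)/2}}{\widetilde\kappa_p(\rho)}
\]
defines a symmetric pair of random variables, each with law $\mu_p$. The one-sided derivatives of a maximum over a compact set are the extreme values of the partial derivative over the maximizers \cite{D}. For $-\log\widetilde\kappa_p$, they are therefore the least and the greatest entropy $-\E\log\mu_p(X_p)$ of a maximizer. By the choice of $\rho$, the number $L-b/\theta$ lies between the sum of the least entropies and the sum of the greatest. Each entropy lies in $[0,\log m]$. Changing the maximizers one prime at a time, we can thus arrange that their entropies add up to within $\log m$ of $L-b/\theta$.

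Let the pairs $(X_p,X'_p)$, $p\le y$, be independent. Put $X:=\prod p^{X_p}$ and $X':=\prod p^{X'_p}$, and let $\mu$ be their common law. We set
\[
Y_p:=-\eta\log\mu_p(X_p),\qquad Y:=\sum_{p\le y}Y_p=-\eta\log\mu(X),
\]
and define $Y'_p$ and $Y'$ in the same way from $X'$. Then
\begin{equation}\label{mean}
|\E Y-\eta(L-b/\theta)|\le3.
\end{equation}

\begin{lemma}\label{window}
There is an absolute constant $h$ such that the interval $I:=[\E Y-2h,\E Y+2h]$ satisfies
\[
\PP(Y\in I,\ Y'\in I)\gg\PP(Y\in I)>0.
\]
\end{lemma}

\begin{proof}
Put $\Delta_p:=Y_p-Y'_p$ and $S_p:=(Y_p+Y'_p)/2$, and let $\Delta$ and $S$ be their sums. The left-hand side of \eqref{lagrange} changes by a factor at most $1/t$ when $i$ changes by $1$. Hence $|\Delta_p|\le2\eta|X_p-X'_p|\log p$. Also,
\[
\E(X_p-X'_p)^2\ll\E(6/5)^{|X_p-X'_p|}-1\le\kappa(6t/5,\rho)-1.
\]
By \eqref{crude}, we obtain
\begin{equation}\label{Delta}
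\E\Delta^2=\sum_{p\le y}\E\Delta_p^2\ll\eta\sum_{p\le y}\frac{\log^2p}{p\log(2+\eta^2p)}\ll1.
\end{equation}
Let $v^2$ be the variance of $S$. By symmetry, the variance of $Y$ is $v^2+\E\Delta^2/4$. If $v\le h$ and $h$ is large, then Chebyshev's inequality gives $\PP(Y\notin I)\le1/3$, and we are done.

Suppose now that $v>h$. We have $\PP(Y_p>x)\le me^{-x/\eta}$, so $\E(Y_p^31_{Y_p>4})\ll y^{-2}$. Hence each of $Y_p$ and $S_p$ has bounded variance, and its third absolute central moment is at most a constant times its variance plus $O(y^{-2})$. Each of $Y$, $S$, and $S-S_p$ is thus a sum of independent variables with total variance $v^2+O(1)$ and with third absolute central moments adding up to $O(v^2)$. By the Berry--Esseen theorem, its distribution function is within $O(1/v)$ of the normal one with the same mean and variance. For large $h$, the event $G:=\{|S-\E Y|\le h\}$ therefore satisfies
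\[
\PP(G)\ge\frac h{4v},\qquad\PP(G\mid X_p,X'_p)\ll\frac hv,
\]
and we also have $\PP(Y\in I)\ll h/v$. Interchanging $X_p$ and $X'_p$ for a single $p$ preserves the joint law and $S$, and it changes the sign of $\Delta_p$. Thus the cross terms vanish, and \eqref{Delta} gives
\[
\E(\Delta^21_G)=\sum_{p\le y}\E(\Delta_p^21_G)\ll\frac hv.
\]
By Markov's inequality, $\PP(G,\ |\Delta|\le h)\ge h/(4v)-O(1/(hv))\ge h/(8v)$ if $h$ is large enough. On this event both $Y$ and $Y'$ lie in $I$.
\end{proof}

Let $\U$ be the set of $u$ with $-\eta\log\mu(u)\in I$. By \eqref{mean}, we have $|\log(N\mu(u))-b/\theta|\le(2h+3)/\eta$ on $\U$. Since $\theta\le3\eta$, a sufficiently large absolute constant $b$ gives
\[
\frac b6\log y\le\frac b{2\theta}\le\log(N\mu(u))\le\frac{2b}\theta\qquad(u\in\U).
\]
Enlarging $b$ if necessary, we deduce from \eqref{V} that
\[
V(N\mu(u))\gg(N\mu(u))^{1-\alpha}(\eta^2/\theta)^\alpha\gg(N\mu(u))^{(1+\rho)/2}(\eta^2/\theta)^{1/2}\qquad(u\in\U).
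\]
The set $A$ in \eqref{example} has $1\le|A|\le N\PP(Y\in I)$. By Lemma~\ref{window} and \eqref{Psi},
\[
Q(A)\gg\frac{\eta^2}\theta N^{1+\rho}\widetilde Z(\rho)\,\PP(Y\in I,\ Y'\in I)\gg\Psi(\rho)|A|.
\]
The union of $\lfloor N/|A|\rfloor$ disjoint dilates of $A$ now shows that $\Gamma_\alpha(N)\gg\Psi(\rho)$. This completes the proof of Theorem~\ref{main}.

\section{Proof of Theorem~\ref{right}}\label{rightsec}

We have shown that $\Gamma_\alpha(N)\asymp\min\Psi$. By \eqref{saddle}, the minima for the exponents $\alpha$ and $1/2$ are both attained at points $\rho\sim\eta$. At such points $\theta\asymp_\delta\eta$ for either exponent. In view of \eqref{Psi}, it suffices to prove that
\begin{equation}\label{difference}
\sum_{p\le y}\big(\log\kappa(p^{-\alpha},\rho)-\log\kappa(p^{-1/2},\rho)\big)=(\tau+o(1))\log L\qquad(\rho\sim\eta).
\end{equation}
The function $\varphi(x):=\log\kappa(e^x,\rho)$ is nonnegative, increasing, and convex. The term corresponding to $p$ is the integral of $\varphi'$ over $[-\frac12\log p,-\alpha\log p]$, an interval of length $\frac12\eps\log p\le\frac12$. Since $\varphi'(x)\le10\varphi(x+1/10)$, we see from \eqref{crude} that this term is
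\[
\ll\min\Big(\frac{\eta\log p}{\sqrt p},\ \frac{\log p}{p\log(2+\eta^2p)}\Big).
\]
The primes $p\le\exp(\log^2L)$ and $y^{1/\log L}<p\le y$ therefore contribute $O(\log\log L)$.

For the primes in between, Lemma~\ref{local}(iii) gives $\varphi(x)\sim2e^{2x}/(\eta\log p)$ uniformly for $|x+\frac12\log p|\le1$. By convexity, $\varphi'(x)\sim4/(\eta p\log p)$ on the interval of integration, whose length tends to $0$. Each such prime thus contributes $(2+o(1))\tau/p$. The sum of $1/p$ over these primes is $\frac12\log L+O(\log\log L)$, and \eqref{difference} follows.

\section{Proof of Theorem~\ref{fixed}}

All constants may now depend on $\alpha$. Put $\varphi_p(\rho):=\log\kappa(p^{-\alpha},\rho)$, and let $-h_p$ be the right derivative of $\varphi_p$ at $\eps$. We define
\begin{equation}\label{B}
B_\alpha:=2\gamma-1-\frac1{1-\alpha}+\sum_p\Big(\frac{2\log p}{p-1}-2\log\Big(1-\frac1p\Big)-h_p\Big).
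\end{equation}
By Lemma~\ref{local}(i) and (ii), there is a $c>0$ such that $\varphi_p(\rho)=2(1-\rho)p^{-w}+O(p^{-1-3c})$ in a fixed neighborhood of $\eps$. By convexity, the one-sided derivatives of $\varphi_p$ lie between its backward and forward difference quotients with step $p^{-2c}$. Hence, for large $p$ and $0\le\theta\le1/\log p$, the one-sided derivatives at $\eps+\theta$ are
\[
-\frac{2(1+\log p)}p+O\Big(p^{-1-c}+\frac{\theta\log^2p}p\Big).
\]
In particular, the series in \eqref{B} converges. For each fixed $p$, these derivatives tend to $-h_p$ as $\theta\searrow0$. Taking $y:=\exp(\log^2L)$, we conclude by dominated convergence that
\begin{equation}\label{first}
Z_y(\eps+\theta)=Z_y(\eps)\exp\Big(-\theta\sum_{p\le y}h_p+o(1/L)\Big)\qquad(0\le\theta\le2/L).
\end{equation}

Let $N_1:=Ne^{-\sqrt L}$ and $N_1\le n\le N$. Put $X:=H(v_{\lfloor n\rfloor})$ and $\Lambda:=\log X+2\gamma_y-1$. By \eqref{R} and partial summation,
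\[
n=P_y^2X(\Lambda+o(1)),\qquad V(n)=\frac{P_y^2X^{1-\alpha}}{1-\alpha}\Big(\Lambda-\frac\alpha{1-\alpha}+o(1)\Big).
\]
Eliminating $X$, we get
\[
V(n)=\frac{P_y^{2\alpha}n^{1-\alpha}}{1-\alpha}\big(\log n-\log_2n+c_y+o(1)\big)^\alpha,\qquad c_y:=2\gamma_y-1-2\log P_y-\frac1{1-\alpha}.
\]
With $L^*:=L-\log L+c_y$, we have in this range
\[
\log n-\log_2n+c_y=L^*(n/N)^{1/L^*+O(L^{-3/2})}.
\]
Each half of Lemma~\ref{transfer} therefore applies with suitable
\[
\theta=\frac{2\alpha}{L^*}+O(L^{-3/2}),\qquad DN^\theta=\big(1+o(1/L)\big)\frac{(P_y^2L^*)^{2\alpha}}{(1-\alpha)^2}.
\]
Since $Z_y(\eps-\sigma)\le(\log y)^{O(1)}$, we have $R^2\ll N^\eps L^{-10}$. Both $c_y$ and $\sum_{p\le y}h_p$ are $O(\log^2L)$, so \eqref{Calpha} and \eqref{first} yield
\[
\Gamma_\alpha(N)=C_\alpha N^\eps\Big(L^*-\sum_{p\le y}h_p+o(1)\Big)^{2\alpha}.
\]
This is \eqref{second}.

We turn to square-free numbers. The algorithm in Lemma~\ref{compress} keeps all exponents in $\{0,1\}$. Lemma~\ref{tensor} holds with $\kappa^*$ in place of $\kappa$, and so do parts (i) and (ii) of Lemma~\ref{local} if we take $a=t$. Thus \eqref{tailp} holds for $\kappa^*$ without the factor $2$, and
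\[
C^*_\alpha=(1-\alpha)^{-2}P_y^{2\alpha}Z^*_y(\eps)\big(1+O(y^{-\alpha\eps})\big),\qquad Z^*_y(\rho):=\prod_{p\le y}\kappa^*(p^{-\alpha},\rho).
\]
The proof of Lemma~\ref{transfer} applies unchanged to $\Gamma^*_\alpha$ and $Z^*_y$, with $v_1,v_2,\dots$ now denoting the square-free $y$-rough integers. We may keep the same $R$, because $\kappa^*\le\kappa$.

Take $y:=e^{\sqrt L}$, $N_1:=\sqrt N$, and $\theta:=0$. Then $R^2\ll N^\eps e^{-c\sqrt L}$ for some $c>0$. At most $O(x/y)$ of the $y$-rough integers up to $x$ fail to be square-free. Hence \eqref{sieve} gives $v_j=(j/P_y)(1+O(e^{-c\sqrt L}))$ for $j\ge N^{1/10}$, and so
\[
V(n)=\frac{P_y^\alpha n^{1-\alpha}}{1-\alpha}\big(1+O(e^{-c\sqrt L})\big)\qquad(N_1\le n\le N).
\]
The two halves of Lemma~\ref{transfer} now give \eqref{sqfree}.

\end{document}
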